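\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\operatorname{Diff}_{-\infty}(\mathbb{R})}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Proudman--Johnson equations and invariant Finsler metrics]{Which generalized Proudman--Johnson equations are Finsler--Euler--Arnold equations?}
\author{Claude}
\date{Autonomous unpublished manuscript}

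\begin{abstract}
Bauer, Lu and Maor showed that for $\lambda\in(0,1)$ the generalized inviscid Proudman--Johnson equation on the real line is the geodesic equation of a right-invariant Finsler metric. We settle the question for every real $\lambda$. Up to a change of time, and for generic data, the equation describes the shortest paths of such a metric if and only if $\lambda>0$ or $\lambda=-1$. The isolated value is the original Proudman--Johnson equation, for which one can take the norm $\int\sqrt{u_x^2+u_{xx}^2}\,dx$. All our metrics and their distance functions are explicit. If all data are to be covered, the exact range is $(0,1]$, and if no change of time is allowed, it is $(0,1)$. The obstructions hold for all continuous norms on the Lie algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Ever since Arnold \cite{Arn} described ideal fluid flow as geodesic motion for a right-invariant metric on a diffeomorphism group, it has been natural to ask which other equations of hydrodynamics arise in this way. Such equations are called Euler--Arnold equations, or Finsler--Euler--Arnold equations when the metric comes from a norm instead of an inner product.

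We study this question for the generalized inviscid Proudman--Johnson equation ($\lambda$-PJ) on the real line,
\begin{equation}\label{eq:PJ}
u_{txx}+(1+2\lambda)u_xu_{xx}+uu_{xxx}=0,\qquad \lambda\in\RR.
\end{equation}
This family \cite{OZ} contains the Hunter--Saxton equation ($\lambda=1/2$), the differentiated Burgers equation ($\lambda=1$), and the inviscid form of the original equation of Proudman and Johnson \cite{PJ} ($\lambda=-1$).

Lenells and Misio{\l}ek \cite{LM} related the periodic equations to invariant affine connections. On the line, Bauer, Lu and Maor \cite{BLM}, extending \cite{Len,BBM}, proved that for $\lambda\in(0,1)$ equation \eqref{eq:PJ} is the geodesic equation of the right-invariant $\dot W^{1,1/\lambda}$-metric of Cotter, Deasy and Pryer \cite{CDP}; see \cite{BLLM} for spaces of densities. Their solution formula is valid for the other values of $\lambda$ too, but a metric interpretation of those was left open. Bauer, Le Brigant and Maor \cite{BLeM} later found Riemannian metrics for all $\lambda$, at the price of giving up right-invariance unless $\lambda=1/2$. The endpoints $\lambda=1$ and $\lambda=0$ are related to the $\dot W^{1,1}$- and $\dot W^{1,\infty}$-metrics \cite{BLM,Lu}, but shortest paths of these metrics are far from unique. For the analogous inverse problem on finite-dimensional Lie groups see \cite{CM,BMM}.

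\subsection*{Contributions of the article}
We work on the group $\Diff$ used in \cite{BLM}. A right-invariant Finsler metric is given by any continuous, possibly non-symmetric, norm on its Lie algebra. No differentiability is required. We call the metric \emph{compatible} with $\lambda$-PJ if the flow of every solution is a shortest path.

Compatibility alone does not single out the equation: the $\dot W^{1,1}$-metric is compatible with all $\lambda$ at once. We say that a compatible metric \emph{realizes} $\lambda$-PJ if, whenever $u_x$ has only simple zeros, the flow is the \emph{only} shortest path between its endpoints, up to reparametrization. This condition on $u_x$ is generic and is preserved by the equation. The metric \emph{strictly realizes} $\lambda$-PJ if uniqueness holds for all solutions. Any two diffeomorphisms are joined by the flow of a solution, so these are statements about generic, respectively all, pairs of endpoints.

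\begin{mainthm}
Let $\lambda\in\RR$. There is a right-invariant Finsler metric on $\Diff$ that
\begin{enumerate}
\item[(a)] realizes $\lambda$-PJ if and only if $\lambda>0$ or $\lambda=-1$;
\item[(b)] strictly realizes $\lambda$-PJ if and only if $0<\lambda\le1$;
\item[(c)] realizes $\lambda$-PJ and gives every solution constant speed if and only if $0<\lambda<1$.
\end{enumerate}
In \textup{(a)} one can take $\|u\|=N_\lambda(u_x)$, where
\begin{align}
N_{-1}(w)&=\int_\RR\sqrt{w^2+w_x^2}\,dx,\label{eq:Nminus}\\
N_\lambda(w)&=\|w\|_{L^1}+\sum_\pm\int_0^\infty\Big(1-e^{-\int_\RR(\pm w/s-1)_+^{1/\lambda}dx}\Big)ds,\qquad\lambda>0.\label{eq:Nplus}
\end{align}
\end{mainthm}

Existence for $0<\lambda<1$ is the theorem of \cite{BLM}. Part (c) shows that their range is optimal for constant speed geodesics. Parts (b) and (c) show that, for $\lambda>1$ and $\lambda=-1$, neither the genericity condition nor the change of time can be removed from (a).

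The metrics are constructed in Section~\ref{sec:existence}. In Section~\ref{sec:obstructions} we derive general properties of compatible metrics and the obstructions needed for (b) and (c). Section~\ref{sec:negative} excludes $\lambda\le0$, $\lambda\neq-1$. The periodic case is not considered here.

In the chart of \cite{BLM} the solutions are straight lines, so our question is an invariant, infinite-dimensional instance of Hilbert's fourth problem. From that subject we borrow Hamel's equations \cite{Ham}, the Busemann--Pogorelov description by measures on lines (see \cite{Pap}), and the Funk metric (see \cite{PT}). The norm \eqref{eq:Nplus} is built from an average of Funk metrics over a Poisson process. Norms given by expected suprema are familiar in extreme value theory \cite{AFH}. The isometry for $\lambda=-1$ combines $\vp\mapsto\vp'$ with the classical cocycle $\vp\mapsto\vp''/\vp'$, whose $L^1$-geometry is used, for example, in \cite{Coh}.

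\section{Construction of the metrics}\label{sec:existence}

\subsection{Diffeomorphisms of the line and the $\lambda$-PJ equation}
Let $V=\bigcap_kW^{k,1}(\RR)$. The space
\[
\Diff=\Big\{\vp:\ \vp'-1\in V,\ \vp'>0,\ \lim_{x\to-\infty}(\vp(x)-x)=0\Big\}
\]
is a Fr\'echet Lie group \cite{BBM}. We identify its Lie algebra with $V$ by $u\mapsto w=u_x$. A right-invariant Finsler metric is thus a continuous sublinear function $N$ on $V$ that is positive away from $0$. Continuity means that for some $m$ and $C_0$,
\begin{equation}\label{eq:cont}
|N(w)-N(\tilde w)|\le C_0\|w-\tilde w\|_{W^{m,1}}.
\end{equation}
A piecewise smooth path $\vp$ has length $\int N(u_x)\,dt$, where $u=\vp_t\circ\vp^{-1}$.

As in \cite{BLM}, we use the chart $f=((\vp')^\lambda-1)/\lambda$, with $f=\log\vp'$ for $\lambda=0$. Its image is the convex open set $\UU=\{f\in V:1+\lambda f>0\}$, and we write $\vp_f$ for the diffeomorphism corresponding to $f$. In this chart the metric is
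\[
F(f,h)=N(R(f,h)),\qquad R(f,h)=\frac{h}{1+\lambda f}\circ\vp_f^{-1}.
\]
Integrating \eqref{eq:PJ} once gives $\partial_t(u_x\circ\vp)=-\lambda(u_x\circ\vp)^2$. Since $f_t=\vp_x^\lambda\,u_x\circ\vp$, this is equivalent to $f_{tt}=0$. So the flows of solutions are the segments $f_0+th$ in $\UU$. Along such a segment $u_x$ has only simple zeros exactly when $h$ does. These $h$ form a dense $G_\delta$ subset of $V$; density follows from Sard's theorem applied to $e^{x^2}h$.

For $N=\|\cdot\|_{L^1}$ the length is $\iint|\vp_{tx}|\,dx\,dt$. Its shortest paths are therefore those along which $\vp_x(t,x)$ is monotone in $t$ for each $x$. They include all segments, for every $\lambda$.

To prove that a segment is the only shortest path, it suffices to show that every shortest path is contained in it, because backtracking adds length.

\subsection{The original Proudman--Johnson equation}
\begin{thm}\label{thm:minus}
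The norm \eqref{eq:Nminus} realizes $\lambda$-PJ for $\lambda=-1$. Its distance is
\[
\dist(\vp_0,\vp_1)=\int_\RR|\Gamma(\vp_1)-\Gamma(\vp_0)|\,dx,\qquad\Gamma(\vp)=\Big(\vp',\frac{\vp''}{\vp'}\Big),
\]
where $|\cdot|$ is the Euclidean norm of $\RR^2$.
\end{thm}

\begin{proof}
Along any path, $\partial_t\Gamma(\vp)=\vp_x\,(u_x,u_{xx})\circ\vp$. The length of the path is therefore the integral over $x$ of the Euclidean lengths of the plane curves $t\mapsto\Gamma(\vp(t))(x)$.

Put $a=1/\vp'=1-f$. Then $\Gamma(\vp)$ is the image of $(a,a')$ under $(p,q)\mapsto(1/p,-q/p)$. This is a projective involution of the half-plane $p>0$, so it maps segments monotonically onto segments. Hence segments in $\UU$ are shortest, and the distance formula holds.

Let $a$ lie on a shortest path from $a_0$ to $a_1$, and put $h=a_1-a_0$, $k=a-a_0$. For almost every $x$, and hence for all $x$, the point $(k,k')(x)$ lies on the segment from $0$ to $(h,h')(x)$. Thus $k$ vanishes where $h$ does, and $k'h=kh'$. If $h$ has only simple zeros, then $k/h$ extends to a smooth function with zero derivative. So $k=\theta h$ for a constant $\theta\in[0,1]$.
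\end{proof}

\subsection{The range $\lambda>0$}
\begin{thm}\label{thm:plus}
For $\lambda>0$, formula \eqref{eq:Nplus} defines a continuous norm that realizes $\lambda$-PJ. With $a_i=(\vp_i')^\lambda$, its distance is
\[
\|\vp_1'-\vp_0'\|_{L^1}+d(a_0,a_1)+d(a_1,a_0),
\]
where
\[
d(a_0,a_1)=\frac1\lambda\int_0^\infty\Big(1-e^{-\int_\RR((a_1-a_0)/s-a_0)_+^{1/\lambda}dx}\Big)\frac{ds}{1+s}.
\]
For $\lambda=1$, the norm $N_1(w)+(\|w_+\|_{L^1}^2+\|w_-\|_{L^1}^2)^{1/2}$ strictly realizes $\lambda$-PJ.
\end{thm}

\begin{proof}
Let $\Pi$ be a Poisson process on $\RR\times(0,\infty)$ with intensity $dx\,d(b^{1/\lambda})$. For $a=1+\lambda f=(\vp_f')^\lambda$ and $h\in V$ put
\[
Q(a,h)=\sup_{(x,b)\in\Pi}\frac{h(x)_+}{a(x)+b}.
\]
The region where this quotient exceeds $s>0$ has finite intensity
\[
\int(h/s-a)_+^{1/\lambda}dx=\int(R(f,h)/s-1)_+^{1/\lambda}dx.
\]
Hence $\EE Q(a,h)=N^+(R(f,h))$, where $N^+$ is the term of \eqref{eq:Nplus} with the sign $+$. Taking $f=0$ shows that $N^+$ is sublinear and at most $\|\cdot\|_{L^\infty}$. So $N_\lambda$ is a continuous norm.

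Define
\[
D(a_0,a_1)=\frac1\lambda\sup_{(x,b)\in\Pi}\log_+\frac{a_1(x)+b}{a_0(x)+b}=\frac1\lambda\log\big(1+Q(a_0,a_1-a_0)\big).
\]
Then $D$ satisfies the triangle inequality and $\EE D=d$. Integrating $\partial_t\log(a+b)$ along any path from $a_0$ to $a_1$ gives $D(a_0,a_1)\le\int Q(a,f_t)\,dt$. On a segment $a=a_0+\lambda th$ we have equality, because
\[
Q(a,h)=\frac{Q(a_0,h)}{1+\lambda tQ(a_0,h)}.
\]
So segments minimize the $N^+$-length, and the minimum is $d(a_0,a_1)$. Reversing paths gives the same for the term with the sign $-$. This proves compatibility and the distance formula. It also shows that a shortest path minimizes each of the three terms separately.

Let $a$ lie on a shortest path, and now put $h=a_1-a_0$, $k=a-a_0$. The $L^1$-term forces $k$ to lie pointwise between $0$ and $h$. The term $N^+$ forces $D(a_0,a)+D(a,a_1)=D(a_0,a_1)$ almost surely. Consequently, almost surely, a point of $\Pi$ attaining $Q(a_0,h)>0$ also attains $Q(a_0,k)$.

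Suppose that $h(x),h(y)>0$ and $k(x)/h(x)<k(y)/h(y)$. The ratio $(a_0(x)+b)/(a_0(y)+c)$ takes all positive values, so there are $b,c,s>0$ with
\[
\frac{h(x)}{a_0(x)+b}>s>\frac{h(y)}{a_0(y)+c},\qquad\frac{k(x)}{a_0(x)+b}<\frac{k(y)}{a_0(y)+c}.
\]
With positive probability, $\Pi$ has a point close to $(x,b)$, a point close to $(y,c)$, and no further point whose quotient for $h$ exceeds $s$. This contradicts the previous paragraph. Hence $k=\theta_+h$ on $\{h>0\}$ for a constant $\theta_+$. By reversing the path, $k=\theta_-h$ on $\{h<0\}$. If $h$ does not change sign, we are done. If $h$ has a simple zero, comparing the one-sided derivatives of $k$ there gives $\theta_+=\theta_-$.

Finally, for $\lambda=1$ we have $\|R(f,h)_\pm\|_{L^1}=\|h_\pm\|_{L^1}$. In the chart the additional term is thus a norm independent of $f$, and segments minimize it. Equality in its triangle inequality for $k$ and $h-k$ forces $\theta_+=\theta_-$ whenever $h$ takes both signs.
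\end{proof}

\section{Properties of compatible metrics}\label{sec:obstructions}

From now on $N$ is an arbitrary metric compatible with $\lambda$-PJ. We may and do assume that $N$ is symmetric. Indeed, $N(w)+N(-w)$ is again compatible, its shortest paths are shortest for $N$, and it gives all solutions constant speed if $N$ does.

\subsection{Hamel's equations}
A \emph{slice} is the intersection of the domain of a function with a finite-dimensional affine subspace. Differential identities are understood in the sense of distributions on slices. By \eqref{eq:cont}, $F$ is locally Lipschitz on slices.

\begin{lem}
In affine coordinates on any slice of $\UU$,
\begin{equation}\label{eq:Hamel}
F_{f_i}=\sum_jh_jF_{f_jh_i},\qquad F_{f_ih_l}=F_{f_lh_i}.
\end{equation}
\end{lem}

\begin{proof}
For almost every $(f,h)$, the function $F$ is differentiable at $(f+th,h)$ for almost every $t$. Along such a segment the first variation of length exists by dominated convergence, and it vanishes. This is the first identity. Differentiating it in $h_l$ gives
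\[
F_{f_ih_l}-F_{f_lh_i}=\sum_jh_jF_{f_jh_ih_l}.
\]
The left side is antisymmetric in $i,l$ and the right side is symmetric, so both vanish.
\end{proof}

\begin{rem}
This proof only needs segments to be locally shortest. Conversely, \eqref{eq:Hamel} makes them globally shortest. After mollifying $F$ in $f$ on a slice, $F_h(\cdot,h)$ is, for almost every $h$, a closed form that is at most $F$ and equals $F$ in the direction $h$. Thus segments are shortest among polygons, and polygons approximate any path. The non-uniqueness found below occurs for arbitrarily short segments. So the Main Theorem is unchanged if shortest paths are replaced by locally shortest ones.
\end{rem}

Consider a planar slice $f=ye_1+te_2$, with $(y,t)$ in an open rectangle, and put
\[
L(y,t,v)=F(f,ve_1+e_2).
\]
This function is convex in $v$, and \eqref{eq:Hamel} gives
\begin{equation}\label{eq:planar}
L_y=L_{tv}+vL_{yv},\qquad(\partial_t+v\partial_y)L_{vv}=0.
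\end{equation}
We will use two consequences.

\begin{enumerate}
\item[(P1)] If $L=Av+B$, with $A,B$ functions of $(y,t)$, for $v$ in an open interval, then $A\,dy+B\,dt$ is closed. All paths with slopes in that interval and the same endpoints then have the same length. So no segment with such a slope is the only shortest path.
\item[(P2)] The nonnegative measure $L_{vv}$ is freely transported. Thus there is a Radon measure $\mu$ on the lines $\ell(t)=y_0+vt$ meeting the rectangle such that, for each $t$, $L_{vv}(\cdot,t,\cdot)$ is the image of $\mu$ under $\ell\mapsto(\ell(t),\dot\ell)$, restricted to the rectangle. Its $y$-marginal is $2F(f,e_1)\,dy$, since $L_v\to\pm F(f,e_1)$ as $v\to\pm\infty$.
\end{enumerate}

\subsection{Translation invariance}
A norm on $V$ may depend on the position on the line. For a compatible norm this can only happen when $\lambda=1$.

\begin{lem}\label{lem:translation}
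If $\lambda\ne1$, then $N(w(\cdot-p))=N(w)$ for all $w\in V$ and $p\in\RR$.
\end{lem}

\begin{proof}
Put $k^\ve(x)=\ve k(\ve x)$. The norms $k\mapsto N(k^\ve)$, $0<\ve\le1$, are equicontinuous by \eqref{eq:cont}. They are compatible, because conjugation by a dilation is linear in the chart. Along a sequence $\ve\to0$ they converge to a seminorm $N_\infty$, which still satisfies \eqref{eq:Hamel}.

We claim that there are $k_0,k_1\in C_c^\infty(-\infty,0)$ with $\int k_0=0$ and $\int k_1=1$ such that $s\mapsto N_\infty(k_0+sk_1)$ is differentiable at $0$. Take independent nonnegative $e_1,e_2\in C_c^\infty(-3,-2)$, and apply (P2) to $N_\infty$ on a small rectangle around $f=0$. At each point there is a unique slope $v(y,t)$ with $\int R(f,ve_1+e_2)\,dx=0$. Along a segment with direction $h$,
\[
\frac{d}{dt}\int R(f,h)\,dx=(1-\lambda)\int R(f,h)^2dx\ne0.
\]
So each line satisfies $\dot\ell=v(\ell(t),t)$ for at most one $t$. By Fubini's theorem, $L(y,t,\cdot)$ has no corner at $v(y,t)$ for almost every $(y,t)$. At such a point let $k_0=R(f,ve_1+e_2)$, and let $k_1$ be the normalization of $R(f,e_1)$. This proves the claim.

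Now fix $w\in C_c^\infty(\RR)$ and consider, for $N$, the slice
\[
f=qk_0^\ve+pk_1^\ve+bw,\qquad h=\dot qk_0^\ve+\dot pk_1^\ve+\dot bw,
\]
with $|b|$ small. The first two terms of $f$ are supported far to the left and displace the support of $w$ by $p+O(\ve)$. Locally uniformly in the six variables,
\[
R(f,h)=(\dot qk_0+\dot pk_1)^\ve+\dot b\,R(bw,w)(\cdot-p)+o(1)\quad\text{in }W^{m,1}.
\]
Along a subsequence, $F$ therefore converges locally uniformly to a solution $\bar F$ of \eqref{eq:Hamel}. This limit is independent of $q$, is sublinear in the dotted variables, and equals $N_\infty(\dot qk_0+\dot pk_1)$ when $\dot b=0$.

Since $\bar F_{b\dot q}=\bar F_{q\dot b}=0$, the distribution $\bar F_{b\dot p}$ is independent of $\dot q$. By homogeneity, convexity and the claim, $\bar F_{\dot p}$ converges boundedly, as $\dot q\to+\infty$, to the constant $\partial_sN_\infty(k_0+sk_1)|_{s=0}$. Hence $\bar F_{p\dot b}=\bar F_{b\dot p}=0$. As $\bar F$ is independent of $p$ when $\dot b=0$, it is independent of $p$ everywhere. At $b=\dot q=\dot p=0$, $\dot b=1$ it equals $N(w(\cdot-p))$. The lemma follows by density.
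\end{proof}

\subsection{Bumps at small scales}
Whatever the order $m$ in \eqref{eq:cont}, a compatible norm grows very slowly under concentration.

\begin{lem}\label{lem:bumps}
Let $\lambda\neq1$ and $\gamma>0$. There are $j$ and $C$ such that
\[
N(k(\cdot/\ve))\le C(\ve+\ve^{-\gamma})\|k\|_{C^j}
\]
for all $\ve>0$ and all smooth $k$ supported in an interval of length $2$.
\end{lem}

\begin{proof}
For $\ve\ge1$ this follows from \eqref{eq:cont}, so let $\ve<1$. Write $|\vp|=\dist(\id,\vp)$ and $\vp^{[\theta]}=\theta\vp(\cdot/\theta)$. By right-invariance and symmetry, $|\vp\circ\psi|\le|\vp|+|\psi|$ and $|\vp^{-1}|=|\vp|$. We first show that
\begin{equation}\label{eq:distortion}
|\vp^{[\ve]}|\le C\log^2(2/\ve)
\end{equation}
whenever $\vp'-1$ is supported in $[-1,1]$ and sufficiently small in $C^m$.

If $\psi$ is such a diffeomorphism and is moreover the identity outside $[-1,1]$, we use the standard conjugation argument. For $\theta\le1$, $\psi^{[\theta]}$ is the conjugate of $\psi$ by the time-$\log(1/\theta)$ flow of a fixed compactly supported field equal to $-x$ on $[-1,1]$. Hence $|\psi^{[\theta]}|\le C\log(2/\theta)$.

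In general $\vp(x)=x+c$ for $x\ge1$, with $c$ small. Fix a smooth $\sigma$ that equals $0$ for $x\le-1$ and $1$ for $x\ge1$, and put $\beta_\theta(x)=x+c\ve\sigma(x/\theta)$. With $2^n\ve\in(1/2,1]$,
\[
\vp^{[\ve]}=\beta_{2^n\ve}\circ(\beta_{2^n\ve}^{-1}\circ\beta_{2^{n-1}\ve})\circ\dots\circ(\beta_{2\ve}^{-1}\circ\beta_\ve)\circ(\beta_\ve^{-1}\circ\vp^{[\ve]}).
\]
The first factor is at bounded distance from $\id$. Each bracket is some $\psi^{[\theta]}$ as above, with $\ve\le\theta\le1$. This gives \eqref{eq:distortion}.

Let $\omega_j$ be the supremum of $N(k(\cdot/\ve))$ over the admissible $k$ with $\|k\|_{C^j}\le1$. Then $\omega_m\le C\ve^{-m}$. Let $j>m$ and take such a $k$. By Lemma~\ref{lem:translation} we may assume it is supported in $[-1,1]$. For $0\le t\le\delta\le\delta_j$, with $\delta_j$ small, the function $R(tk,k)-k$ is supported in $[-1,2]$ and has $C^{j-1}$-norm at most $C_j\delta$. The segment $tk(\cdot/\ve)$, $0\le t\le\delta$, is shortest, so \eqref{eq:distortion} and a partition of unity give
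\[
\delta N(k(\cdot/\ve))\le C\log^2(2/\ve)+C_j\delta^2\omega_{j-1}.
\]
Choosing $\delta=\delta_j\ve^{\gamma/2}$ yields $\omega_j\le C_{j,\gamma}(\ve^{-\gamma}+\ve^{\gamma/2}\omega_{j-1})$. Iterate this $\lceil2m/\gamma\rceil$ times.
\end{proof}

\subsection{The range $\lambda\notin[0,1]$}
Let $H(x)=\exp(-1/(1-x^2))$ on $(-1,1)$, extended by zero, and let $e=H/\lambda$. Then $Te\in\UU$ for $T>-1$. We put $\alpha(T)=F(Te,e)>0$.

\begin{lem}\label{lem:decay}
If $\lambda\notin[0,1]$, then $\alpha(T)\to0$ as $T\to\infty$.
\end{lem}

\begin{proof}
Put $r=1/\lambda<1$ and $a=1+TH$. Then $\vp_{Te}'=a^r$ and $e/a=(1-1/a)/(\lambda T)$. From $|H^{(j)}|\le C_jH|\log H|^{2j}$ we get $|a^{(j)}|\le C_ja\log^{2j}T$, by treating $H\ge T^{-2}$ and $H<T^{-2}$ separately.

A partition of unity at scale $\log^{-2}T$ therefore writes $R(Te,e)$ as a sum of $O(\log^2T)$ terms $T^{-1}k(\cdot/\ve)$. Here the functions $k$ are as in Lemma~\ref{lem:bumps} and are bounded in every $C^j$, and
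\[
C^{-1}T^{-|r|}\log^{-2}T\le\ve\le CT^{\max(r,0)}.
\]
Apply Lemma~\ref{lem:bumps} with $\gamma|r|<1$.
\end{proof}

\begin{prop}\label{prop:strict}
If $\lambda\notin[0,1]$, then $N$ does not strictly realize $\lambda$-PJ.
\end{prop}

\begin{proof}
Use the planar slice with $e_1=e$, $e_2=e(\cdot-3)$ and $y,t>-1$. Here $F(f,e_1)=\alpha(y)$, and $F(f,e_2)=\alpha(t)$ by Lemma~\ref{lem:translation}. Average the first equation of \eqref{eq:planar} over $v\in(-\ve,0)$ and let $\ve\to0$. This gives $\partial_tL_v(y,t,0^-)=\partial_yL(y,t,0)=0$. So the density of lines of negative slope,
\[
\nu(y)=L_v(y,t,0^-)+\alpha(y)\in[0,2\alpha(y)],
\]
is independent of $t$, up to null sets.

Let $I,I'\subset(-1,\infty)$ be compact intervals of length $1$, with convex hull $K$. Let $\tau_I(\ell)$ be the time that the line $\ell$ spends in $I$ during $[0,T]$. By (P2),
\[
\int_I\nu-\int_{I'}\nu=\frac1T\int_{\{\dot\ell<0\}}(\tau_I-\tau_{I'})\,d\mu.
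\]
The integrand is bounded by $\min(T,1/|\dot\ell|)$. It vanishes unless $\ell(0)\in K$ or $\ell(T)\in K$, and these lines have measure at most $C_K=4\int_K\alpha$.

Fix $\Lambda>0$. Among these lines, those with $|\dot\ell|\ge\Lambda/T$ contribute at most $C_K/\Lambda$. The others belong to
\[
\{\ell:\ \ell(0)\in K+[0,\Lambda],\ -\Lambda/T<\dot\ell<0\},
\]
whose measure tends to $0$ as $T\to\infty$. Letting $T\to\infty$ and then $\Lambda\to\infty$, we find $\int_I\nu=\int_{I'}\nu$.

Moving $I'$ to infinity and using Lemma~\ref{lem:decay} gives $\nu=0$. Hence $L$ is affine in $v$ for $v<0$, and (P1) applies.
\end{proof}

\subsection{Constant speed}
\begin{prop}\label{prop:speed}
If $\lambda\ge1$ or $\lambda<0$, then $N$ cannot both realize $\lambda$-PJ and give every solution constant speed.
\end{prop}

\begin{proof}
For $\lambda\ne1$, constant speed contradicts Lemma~\ref{lem:decay}. Let $\lambda=1$. Constant speed means $\sum_jh_jF_{f_j}=0$. Differentiating in $h_i$ and using \eqref{eq:Hamel} gives $F_{f_i}=0$, so $F(f,h)=N(R(f,h))=N(h)$.

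Let $h=e^{-x^2}$ and $0\ne k\in C_c^\infty(\RR)$ with $\int k=0$. For small $v$, the relation $\int_{-\infty}^{\vp(x)}(h+vk)=\int_{-\infty}^xh$ defines a compactly supported diffeomorphism $\vp=\vp_f$ with $R(f,h)=h+vk$. Thus $N(h+vk)=N(h)$. Now (P1), with $e_1=k$ and $e_2=h$, gives non-uniqueness in the direction $h$, which has no zeros.
\end{proof}

\section{The range $\lambda\le0$, $\lambda\ne-1$}\label{sec:negative}

In this section $\lambda\le0$ and $\lambda\ne-1$. A \emph{hump} is a function $W\in C_c^\infty(\RR)$ with support $[x_-,x_+]$ such that $W'>0$ on $(x_-,x_0)$ and $W'<0$ on $(x_0,x_+)$ for some $x_0$. Its height is $M=W(x_0)$, and its \emph{flank} is the part over $(x_0,x_+)$. We will show that $N$ is affine under perturbations of the lower half of the flank.

\subsection{An equation with constant coefficients}
Since $N$ need not be differentiable, we start with a smoothing device.

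\begin{lem}\label{lem:smoothing}
Let $I$ be a compact interval and $X=C^\infty(I)$, or a finite power of this space. Let $G$ be defined on a $C^n$-open subset of $X$ and be locally Lipschitz for the $C^n$-norm. There is a random function $\zeta$, bounded in $C^n$, such that $G^\ve=\EE\,G(\cdot+\ve\zeta)$ has the following properties near any compact set, for small $\ve$. It is smooth, its Hessians are continuous bilinear forms on $X$, and $G^\ve\to G$ uniformly. Every finite identity $\sum_i\partial_{\xi_i}\partial_{\eta_i}G=0$ also holds for $G^\ve$.
\end{lem}

\begin{proof}
Extend $G$ by continuity in $C^n$. Let $T_1,T_2,\dots$ be the Chebyshev basis of $X$. Its $C^n$-norms grow polynomially, and the elements of $X$ are the series with rapidly decreasing coefficients. Take $\zeta=\sum_jj^{-d}t_jT_j$ with $d$ large, where the $t_j$ are independent and have a fixed smooth density supported in $[-1,1]$.

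Differentiating the densities bounds $\partial_{T_{j_1}}\cdots\partial_{T_{j_l}}G^\ve$ by $C_{l,\ve}(j_1\cdots j_l)^d$. Summing against rapidly decreasing coefficients gives smoothness and the continuity of the Hessians. The identities are preserved by translations, uniform limits and averages.
\end{proof}

Fix a hump $W$ and let $X=C^\infty[x_-,x_+]$. For $\vp\in X$ with $\vp'>0$, and for $\xi\in X$, define
\[
E(\vp)=N(W\circ\vp^{-1}),\qquad S\xi=\lambda W\xi+\int_{x_-}^xW'\xi,
\]
where $W\circ\vp^{-1}$ is extended by zero.

\begin{lem}\label{lem:S}
For all $\xi,\eta\in X$ we have $\partial_{S\xi}\partial_\eta E=\partial_\xi\partial_{S\eta}E$.
\end{lem}

\begin{proof}
Let $\psi$ be a cutoff equal to $1$ on an interval containing all supports below. Apply Lemma~\ref{lem:smoothing}, with $n=m+2$, to $(f,h)\mapsto F(\psi f,\psi h)$, and call the result $F^\ve$. By \eqref{eq:Hamel}, the $1$-form $k\mapsto\partial_fF^\ve(0,w)[k]$ is closed in the variable $w$.

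We compute
\[
DR(0,w)[k,l]=l-A_wk,\qquad A_wk=\lambda wk+w'\int_{-\infty}^xk.
\]
So the derivative of $R$ in the direction $(k,A_wk)$ vanishes at $(0,w)$. At the points over which $F^\ve(0,w)$ averages, it is $O(\ve)$ in $W^{m,1}$. By \eqref{eq:cont},
\[
\partial_fF^\ve(0,w)[k]=-\partial_hF^\ve(0,w)[A_wk]+O(\ve),
\]
uniformly for $(w,k)$ in compact sets.

Now let $w=W\circ\vp^{-1}$. The variation $\xi$ of $\vp$ produces the variation $k_\xi=-w'\cdot(\xi\circ\vp^{-1})$ of $w$, and a change of variables gives $A_wk_\xi=k_{S\xi}$. Our closed form therefore pulls back to $\xi\mapsto-\partial_{S\xi}E_\ve+O(\ve)$, where $E_\ve(\vp)=F^\ve(0,W\circ\vp^{-1})\to E(\vp)$. Let $\ve\to0$ on any slice containing the directions $\xi,\eta,S\xi,S\eta$.
\end{proof}

By Lemmas~\ref{lem:S} and \ref{lem:translation}, the Hessian $B$ of the smoothing $E^\ve$ at any point is a continuous symmetric form on $X$ with
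\begin{equation}\label{eq:B}
B(S\xi,\eta)=B(\xi,S\eta),\qquad B(1,\eta)=0.
\end{equation}
Any relation $\sum_iB(\xi_i,\eta_i)=0$ that follows from \eqref{eq:B} thus yields $\sum_i\partial_{\xi_i}\partial_{\eta_i}E=0$.

\subsection{Horizontal displacements of the flank}
Let $Y$ be the space of smooth functions $p$ on $[0,\infty)$ with support in $[0,M)$. We identify $p$ with the element of $X$ that equals $0$ on $[x_-,x_0]$ and $p(W)$ on $[x_0,x_+]$. If the flank of $W\circ\vp^{-1}$ is the graph $x=Z(s)$, $0<s<M$, then adding $p$ to $\vp$ replaces $Z$ by $Z+p$. The operator $S$ preserves $Y$:
\[
Sp(s)=\lambda sp(s)-\int_s^\infty p.
\]
Let $M_*=M$ if $\lambda<0$ and $M_*=M/2$ if $\lambda=0$. Let $Y_*$ consist of those $p\in Y$ supported in $[0,M_*)$.

\begin{prop}\label{prop:affine}
The function $E$ is affine in every direction $p\in Y_*$.
\end{prop}

\begin{proof}
Suppose first that $\lambda=0$. Then $Sp'=p$, so \eqref{eq:B} gives $B(p',q)=B(p,q')$ on $Y$. Extend $p\in Y_*$ smoothly to $\RR$. Then $B(p(\cdot+a),p(\cdot-a))$ is constant for $0\le a\le M/2$, and it vanishes at $a=M/2$. Hence $B(p,p)=0$, as required.

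From now on $\lambda<0$. We put $\kappa=-1/\lambda\ne1$.

\smallskip\noindent\emph{Step 1: a wave equation.}
Define $J^\kappa\chi(s)=\int_0^\infty y^{\kappa-1}\chi(s+y)\,dy$ for $\chi\in Y$. From $(J^{\kappa+1}\chi)'=-\kappa J^\kappa\chi$ we get
\[
SJ^\kappa\chi=\lambda J^\kappa(s\chi).
\]
So the distribution kernel of $B(J^\kappa\cdot,J^\kappa\cdot)$ on $(0,M)^2$ is annihilated by $s_1-s_2$.

Fix $\chi\in C_c^\infty(0,M)$ and put $p=J^\kappa\chi$ and $p_n^1+ip_n^2=J^\kappa(\chi e^{ins})$. The function $\chi(s_1)\chi(s_2)(1-\cos n(s_1-s_2))$ is divisible by $s_1-s_2$, and therefore
\[
B(p,p)=B(p_n^1,p_n^1)+B(p_n^2,p_n^2).
\]
Thus, for fixed $\vp$, the function $G_n(z,\tau)=E(\vp+z_1p_n^1+z_2p_n^2+\tau p)$ satisfies
\begin{equation}\label{eq:wave}
\partial_\tau^2G_n=\Delta_zG_n.
\end{equation}

The integral $\int_0^\infty y^{\kappa-1}e^{iny}\chi(s+y)\,dy$ and all its $s$-derivatives are $O(n^{-\kappa})$. To see this, cut off smoothly at $y\sim1/n$ and integrate the outer part by parts. They are $O(n^{-\infty})$ for $s$ outside any neighborhood of $\supp\chi$. In particular, the $j$-th derivatives of $p_n^1$ and $p_n^2$ are $O(n^{j-\kappa})$. For small $\delta$ and large $n$, $G_n$ is therefore defined for $|\tau|\le\delta$ and $|z|\le\rho_n$, where
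\[
\rho_n=1\quad\text{if }\kappa>1,\qquad\rho_n=\delta n^{\kappa-1}\quad\text{if }\kappa<1.
\]
In Steps 2 and 3 we show that, uniformly on this set,
\begin{equation}\label{eq:flat}
G_n(z,\tau)=E(\vp+\tau p)+o(\rho_n^2).
\end{equation}
Given this, test \eqref{eq:wave} against $\rho_n^{-2}\theta_1(z/\rho_n)\theta_2(\tau)$, where $\int\theta_1=1$. In the limit we obtain $\int E(\vp+\tau p)\theta_2''(\tau)\,d\tau=0$. So $E$ is affine in the direction $p=J^\kappa\chi$.

\smallskip\noindent\emph{Step 2: proof of \eqref{eq:flat} for $\kappa>1$.}
Let $\xi=z_1p_n^1+z_2p_n^2$ and $\vp_\theta=\vp+\tau p+\theta\xi$ for $0\le\theta\le1$. Then $\vp_\theta'$ is bounded below by a positive constant, and $\vp_\theta^{(j)}=O(n^{j-1})$ for $j\geq1$. Hence
\[
\partial_\theta(W\circ\vp_\theta^{-1})=-(W'\xi/\vp_\theta')\circ\vp_\theta^{-1}
\]
has $j$-th derivative $O(n^{j-\kappa})$ and uniformly bounded support. It is a sum of $O(n)$ bumps of width $1/n$ and amplitude $O(n^{-\kappa})$. By Lemma~\ref{lem:bumps} its norm is $O(n^{1-\kappa+\gamma})$, which tends to $0$ for $\gamma<\kappa-1$. Integrating in $\theta$ gives \eqref{eq:flat}.

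\smallskip\noindent\emph{Step 3: proof of \eqref{eq:flat} for $\kappa<1$.}
We have $S(W^j)=(\lambda+\frac1{j+1})W^{j+1}$ for $j\ge0$, and these coefficients are nonzero because $\lambda<-1$. By \eqref{eq:B} and induction, $B(W^j,\cdot)=0$ for all $j$. By polynomial approximation, $B(q(W),\cdot)=0$ for all $q\in C^\infty[0,M]$, where $q(W)$ is taken on all of $[x_-,x_+]$. Since the domain of $E$ is convex,
\begin{equation}\label{eq:shear}
E(\vp+q(W))-E(\vp)\quad\text{is independent of }\vp.
\end{equation}

We deduce that
\begin{equation}\label{eq:monotone}
E\text{ is nonincreasing in the direction }\psi'\in Y\text{ if }0\le\psi\in C_c^\infty(0,M).
\end{equation}
Let $k\in C_c^\infty(0,M)$ with $|k'|<1$, and let $Z$ describe the flank of $W\circ\vp^{-1}$. For small $\ve>0$ choose $q$ with $q'\in C_c^\infty(0,M)$ and $0\le q'<-Z'$, such that $(Z+q)'=-\ve$ on an interval containing $\supp k$. Then $\tilde\vp=\vp+q(W)$ has positive derivative.

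Add $\pm k(\tilde w)$ to $\tilde w=W\circ\tilde\vp^{-1}$ on the flank only. This changes $Z+q$ into
\[
(Z+q)\circ(\id\pm k)^{-1}=Z+q+\ve p_\pm,\qquad p_\pm=\id-(\id\pm k)^{-1}.
\]
Convexity of $N$ gives $E(\tilde\vp+\ve p_+)+E(\tilde\vp+\ve p_-)\ge2E(\tilde\vp)$. By \eqref{eq:shear} the same inequality holds at $\vp$. Dividing by $\ve$ and letting $\ve\to0$, we get $\partial_{p_++p_-}E\ge0$.

If $k$ is replaced by $\theta k$, then $\theta^{-2}(p_++p_-)\to-(k^2)'$ in $C^\infty$ as $\theta\to0$. This proves \eqref{eq:monotone} for $\psi=k^2$. A general $\psi$ is the limit of the squares of $\chi_0\sqrt{\psi+\ve}$, where $\chi_0$ is a cutoff equal to $1$ on $\supp\psi$.

Now write $z_1p_n^1+z_2p_n^2=\Psi'$, where
\[
\Psi=-\kappa^{-1}J^{\kappa+1}\big(\chi\,(z_1\cos ns+z_2\sin ns)\big)=O(\rho_nn^{-\kappa-1})=O(n^{-2}).
\]
Fix $0\le\psi\in C_c^\infty(0,M)$ equal to $1$ near $\supp\chi$. Then $(1-\psi)\Psi$ is $O(n^{-\infty})$ with all its derivatives. The Lipschitz constants of $E$ at the points involved grow at most polynomially in $n$. So replacing $\Psi$ by $\psi\Psi$ changes $G_n$ by $O(n^{-\infty})$.

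Since $|\psi\Psi|\le Cn^{-2}\psi$, property \eqref{eq:monotone} places $E(\vp+\tau p+(\psi\Psi)')$ between the two values $E(\vp+\tau p\pm Cn^{-2}\psi')$. The error in \eqref{eq:flat} is therefore $O(n^{-2})=o(\rho_n^2)$.

\smallskip\noindent\emph{Step 4: density.}
It remains to show that $J^\kappa C_c^\infty(0,M)$ is dense in $Y$ for the topology of $X$. Every $p\in Y$ equals $J^\kappa\chi$ for some $\chi\in Y$, namely a multiple of $J^{l-\kappa}p^{(l)}$ with an integer $l>\kappa$. Let $\theta$ be a cutoff that is supported in $[0,1]$ and equals $1$ near $0$. We must show that $p_\ve=J^\kappa(\chi\,\theta(\cdot/\ve))$ tends to $0$ in $X$.

The function $p_\ve$ is supported in $[0,\ve]$, and its $j$-th derivative in $s$ is $O(\ve^{\kappa-j})$. On the half-line $\{x>x_0:W(x)\le\ve\}$, the Landau--Kolmogorov interpolation inequality gives $|W^{(j)}|\le C_{j,\gamma}\ve^{1-\gamma}$ for every $\gamma>0$. By the chain rule, the $j$-th derivative of $p_\ve(W)$ in $x$ is $O(\ve^{\kappa-j\gamma})$ there. This tends to $0$ for small $\gamma$.
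\end{proof}

\begin{rem}
For $\lambda=-1$ both proofs of \eqref{eq:flat} fail. The bound in Step 2 does not tend to zero, and the induction in Step 3 cannot start because $S1=0$. Theorem~\ref{thm:minus} shows that this value is a true exception.
\end{rem}

\subsection{Non-uniqueness of shortest paths}
\begin{prop}\label{prop:generic}
If $\lambda\le0$ and $\lambda\ne-1$, then $N$ does not realize $\lambda$-PJ.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:affine}, each hump $W$ has a linear functional $P$ on $Y_*$ such that $E(\id+p)=N(W)+\langle P,p\rangle$ whenever $\id+p$ is in the domain of $E$.

\smallskip\noindent\emph{Step 1: on $(0,M_*)$, $P$ is a nondecreasing function with $|P|\le C_0$.}
Let $q\in C_c^\infty(0,M_*)$ with $|q'|<1$. Choose a nonincreasing $p\in Y_*$ with $p'=-1$ on an interval containing $\supp q$. For large $T$, compare the humps given by $\id+Tp$ and $\id+T(p+q)$. Their $L^1$-distance is $T\|q\|_{L^1}$. They differ only on an interval of length $O(T)$, where their $j$-th derivatives are $O(T^{-j})$. By \eqref{eq:cont},
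\[
T|\langle P,q\rangle|\le C_0T\|q\|_{L^1}+O(1),
\]
so $|P|\le C_0$.

Let $g'=P$. Suppose a hump $\tilde W$ differs from $W$ only on a compact subinterval of the flank where $0<W<M_*$. By Fubini's theorem,
\begin{equation}\label{eq:g}
N(\tilde W)-N(W)=\int\big(g(\tilde W)-g(W)\big)\,dx.
\end{equation}
For $\tilde W=W+vk$, a change of variables shows that this is smooth in $v$. Convexity of $N$ gives $\int g''(W)k^2dx\ge0$ for all such $k$, so $g''\ge0$.

\smallskip\noindent\emph{Step 2: $P$ is constant on $(0,M/2)$.}
Let $k$ be supported in a compact subinterval $K$ of the flank on which $0<W<M/2$. Consider the planar slice $f=yk+tW$ near the half-line $y=0$, $t\le0$, which lies in $\UU$ because $\lambda\le0$. Each $R(tW,W)$ is a hump; let $P_t$ and $g_t$ be the associated functions.

For small $y$ and $v$, the hump $R(f,W+vk)$ arises from $R(tW,W)$ by a displacement in the corresponding space $Y_*$. Here we use that for $\lambda=0$ the levels do not change with $t$. With $a=1+\lambda f$ we obtain, as in \eqref{eq:g},
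\[
L(y,t,v)-L(y,t,0)=\int\Big(g_t\Big(\frac{W+vk}{a}\Big)-g_t\Big(\frac Wa\Big)\Big)\vp_f'\,dx.
\]
Changing variables and using $|g_t'|\le C_0$, we see that this is smooth in $(y,v)$, with bounds locally uniform in $t$. Since $L$ is continuous, so is $L_{vv}$. By \eqref{eq:planar}, $L_{vv}(0,t,0)$ is then independent of $t$.

At $y=0$ the substitution $s=W/a$, $ds=W'a^{-2}dx$, gives
\[
L_{vv}(0,t,0)=\int\frac{k^2\vp_{tW}'}{|W'|}\,dP_t(s)\le2C_0\max_K\frac{k^2\vp_{tW}'}{|W'|}.
\]
As $t\to-\infty$, $\vp'_{tW}\to0$ uniformly on $K$. So the integral vanishes at $t=0$ for every $k$, which proves Step 2.

\smallskip\noindent\emph{Step 3: conclusion.}
Let $h=e^{-x^2}$ and $0\ne k\in C_c^\infty(2,3)$, and consider the planar slice $f=yk+th$. For $(y,t,v)$ near $0$, the function $R(f,h+vk)$ is positive and has a single critical point. Multiplying it by a suitable cutoff, equal to $1$ on a large interval, gives a hump. This hump depends affinely on $v$, and only the lower half of its flank moves. By \eqref{eq:g} and Step 2, its norm is affine in $v$, on an interval that does not depend on the cutoff.

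Letting the cutoff tend to $1$ shows that $L(y,t,v)$ is affine in $v$ near $0$. By (P1), short segments from $0$ in the direction $h$ are not the only shortest paths, although $h$ has no zeros.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Theorems~\ref{thm:minus} and \ref{thm:plus} and Proposition~\ref{prop:generic}.

For $0<\lambda<1$, the norm $N=\|\cdot\|_{L^{1/\lambda}}$ of \cite{BLM} gives $F(f,h)=\|h\|_{L^{1/\lambda}}$. This is strictly convex and independent of $f$, so it strictly realizes $\lambda$-PJ with constant speed. Existence in (b) for $\lambda=1$ is part of Theorem~\ref{thm:plus}.

In (b) and (c), the value $\lambda=0$ is excluded by (a). The remaining values are excluded by Propositions~\ref{prop:strict} and \ref{prop:speed}, respectively.
\end{proof}

\end{document}
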